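\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{protocol}{Protocol}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Simple, optimal classical protocols for die-rolling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{die-rolling}, two parties who distrust each other select one of $D$ outcomes uniformly at random. By Kitaev's bound, in every protocol one of them can force some outcome with probability at least $1/\sqrt D$. For non-square $D$, the best known protocols only approach this value, and they rely on quantum weak coin-flipping. We give an explicit \emph{classical} protocol, based on Euclid's algorithm, whose cheating probabilities are exactly $1/\sqrt D$ for every $D\ge4$. It uses fewer than $23$ messages in expectation. With a matching lower bound for $D=3$, this shows that the classical optimum is $\max\{2/D,1/\sqrt D\}$, so quantum communication improves security only for $D=2$ and $D=3$. Finally, if the number of messages must be bounded in the worst case, then for each non-square $D\ge5$ we show that $\Theta(\log\log(1/\eps))$ classical messages are necessary and sufficient to come within $\eps$ of Kitaev's bound.
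\end{abstract}

\section{Introduction}

A \emph{die-rolling} protocol lets Alice and Bob select a common outcome $d\in[D]:=\{1,\dots,D\}$ by exchanging messages. They share no randomness or entanglement at the start, and a cheater has unlimited computing power. There are two goals.
\begin{enumerate}[noitemsep]
\item \emph{Completeness:} With probability one, two honest parties finish and output the same value, and this value is uniformly distributed.
\item \emph{Soundness:} Neither party can make any outcome too likely by cheating.
\end{enumerate}
We measure soundness as in~\cite{AS10,Sik17}. Let $P^*_{A,d}$ be the supremum, over Alice's strategies, of the probability that an honest Bob outputs $d$. Define $P^*_{B,d}$ symmetrically, and put
\[ P_A^*:=\max_d P^*_{A,d}\qquad\text{and}\qquad P_B^*:=\max_d P^*_{B,d}. \]
Kitaev's bound~\cite{Kit03,AS10} states that $P^*_{A,d}P^*_{B,d}\ge1/D$ for classical and quantum protocols alike. Hence $\max\{P_A^*,P_B^*\}\ge1/\sqrt D$.

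Aharon and Silman~\cite{AS10}, extending Chailloux and Kerenidis~\cite{CK09}, gave quantum protocols with $\max\{P_A^*,P_B^*\}\le1/\sqrt D+\eps$ for every $\eps>0$. These call Mochon's weak coin-flipping protocols~\cite{Moc07} with a bias $\eta$ that, for fixed $D$, is of order $\eps$. Such subroutines have since been made explicit~\cite{ARW19,ARV21}, but they are inherently expensive. Miller~\cite{Mil20} proved that bias $\eta$ requires $\exp(\Omega(1/\sqrt\eta))$ messages, and a recent preprint~\cite{WCF26} matches this order.

Sikora~\cite{Sik17} looked for simple protocols instead. In his classical protocol, Bob announces a random $m$-element subset of $[D]$ and Alice picks the outcome from it. This gives
\begin{equation}\label{eq:m}
P_A^*=\frac mD\qquad\text{and}\qquad P_B^*=\frac1m,
\end{equation}
which meets Kitaev's bound when $D$ is a square. For other $D$ the rounding of $m$ causes a loss. Sikora's main result recovers part of that loss with a three-message quantum protocol satisfying
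\[ \max\{P_A^*,P_B^*\}\le\min\left\{\frac{D+\lfloor\sqrt D\rfloor}{D(\lfloor\sqrt D\rfloor+1)},\ \frac{1+\lceil\sqrt D\rceil}{D+\lceil\sqrt D\rceil}\right\}. \]
We show that for $D\ge4$ the whole loss can be recovered, and that no quantum communication is needed to do so.

\subsection{Classical protocols that attain Kitaev's bound}

Our aim is to obtain~\eqref{eq:m} when $m$ is not an integer. The fractional part is handled by a protocol on five outcomes. In all our protocols, an honest party aborts on receiving a message that the protocol does not allow.

\begin{protocol}[Euclidean protocol]\label{prot:euclid}
The outcomes are $1,\dots,5$ and the parameters are $s,t\ge0$ with $s+t=1$.

If $t=0$, Alice announces a uniformly random pair from $\{1,2,3,4\}$, and Bob picks the outcome uniformly from this pair.

If $0<t\le s$, the parties run the following \emph{cycle}. Each of its four steps is a message ``stop'' or ``continue'', and the protocol ends once an outcome has been picked and announced.
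\begin{enumerate}[noitemsep]
\item Alice stops with probability $t/2$. If she does, Bob picks the outcome uniformly from $\{2,3\}$.
\item Bob stops with probability $t/2$. If he does, Alice picks $2$, $3$ or $5$ with probabilities in the ratio $s:s:t$.
\item Alice stops with probability $t/(1+s)$. If she does, Bob picks $1$ or $4$ with probabilities in the ratio $1:s$.
\item Bob stops with probability $t/(1+s)$. If he does, Alice picks the outcome uniformly from $\{1,4\}$.
\end{enumerate}
If nobody stops, the protocol restarts with parameters $((s-t)/s,\ t/s)$.

If $t>s$, the parties run the protocol with parameters $(t,s)$, exchanging the roles of Alice and Bob and the names of outcomes $4$ and $5$.
\end{protocol}

\begin{protocol}[Die-rolling protocol]\label{prot:main}
Fix a real number $m$ with $2\le m\le D/2$. Write $2m=k+s$, where $k$ is an integer and $0\le s<1$.
\begin{itemize}[noitemsep]
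\item Bob announces a uniformly random $k$-element set $S\subseteq[D]$. If $s>0$, he also announces a uniformly random $v\in[D]\setminus S$.
\item If $s>0$, then with probability $2/m$ Alice announces a uniformly random sequence $d_1,d_2,d_3,d_4$ of distinct elements of $S$. The parties then run Protocol~\ref{prot:euclid} with parameters $(s,1-s)$, using $d_1,d_2,d_3,v,d_4$ as its outcomes $1,\dots,5$.
\item Otherwise Alice announces a uniformly random pair from $S$, and Bob picks the outcome uniformly from this pair.
\end{itemize}
\end{protocol}

\begin{prop}\label{prop:main}
Protocol~\ref{prot:main} is complete, and $P^*_{A,d}=m/D$ and $P^*_{B,d}=1/m$ for all $d\in[D]$. If $2m$ is rational with denominator $n$, the protocol never uses more than $4n$ messages.
\end{prop}

We also prove a lower bound, which matters only for $D\le3$.

\begin{prop}\label{prop:twoD}
Every classical die-rolling protocol has $\max\{P_A^*,P_B^*\}\ge2/D$.
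\end{prop}

Together these determine the classical optimum for every $D$.

\begin{theorem}\label{thm:main}
For every $D\ge2$, the minimum of $\max\{P_A^*,P_B^*\}$ over classical die-rolling protocols is
\[ \max\left\{\frac2D,\ \frac1{\sqrt D}\right\}. \]
For $D\ge4$, Protocol~\ref{prot:main} with $m=\sqrt D$ has all $2D$ cheating probabilities equal to $1/\sqrt D$, and an honest run uses fewer than $23$ messages in expectation.
\end{theorem}

Our security proofs place no restriction on the cheater, who may be quantum. By Kitaev's bound and~\cite{AS10}, quantum protocols are therefore more secure than classical ones exactly when $D\in\{2,3\}$.

Table~\ref{tab} compares the protocols for small non-square $D$. Twelve classical messages already beat the three quantum messages of~\cite{Sik17} in each case shown.

\begin{table}[ht]
\caption{Bounds on $\max\{P_A^*,P_B^*\}$, as truncated percentages. The third row uses $m=\frac94,\frac52,\frac83,\frac{17}6,\frac{19}6$, respectively.}\label{tab}
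\begin{center}
\begin{tabular}{|r||c|c|c|c|c|}\hline
$D$ & 5 & 6 & 7 & 8 & 10\\\hline
Classical protocol of~\cite{Sik17} & 50.00 & 50.00 & 42.85 & 37.50 & 33.33\\\hline
Quantum protocol of~\cite{Sik17} & 46.66 & 44.44 & 40.00 & 36.36 & 32.50\\\hline
Protocol~\ref{prot:main}, at most 12 messages & 45.00 & 41.66 & 38.09 & 35.41 & 31.66\\\hline
\textbf{Protocol~\ref{prot:main}, $m=\sqrt D$} & 44.72 & 40.82 & 37.79 & 35.35 & 31.62\\\hline
Kitaev's lower bound & 44.72 & 40.82 & 37.79 & 35.35 & 31.62\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Protocols with a bounded number of messages}

When $D$ is not a square, Protocol~\ref{prot:main} with $m=\sqrt D$ has no worst-case bound on its length. Earlier work requires such a bound. Our second theorem shows that classically it rules out exact optimality, and that the loss is doubly exponentially small in the number of messages.

\begin{theorem}\label{thm:rounds}
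Fix a non-square $D\ge5$. For $0<\eps<1/3$, let $r(\eps)$ be the least $r$ for which some classical die-rolling protocol with at most $r$ messages has $\max\{P_A^*,P_B^*\}\le1/\sqrt D+\eps$. There is a constant $C_D$ such that
\[ \frac{\ln\ln(1/\eps)-\ln(5\ln D)}{\ln D}\ \le\ r(\eps)\ \le\ 20\ln\ln(1/\eps)+C_D. \]
\end{theorem}

So $O(\log\log(1/\eps))$ classical messages give the guarantee for which the construction of~\cite{AS10} uses $\exp(\Omega(1/\sqrt\eps))$ quantum messages.

\paragraph{Related literature.}
Classical two-party selection of a random string was studied by Goldreich, Goldwasser and Linial~\cite{GGL98} and by Sanghvi and Vadhan~\cite{SV08}. They bound the probability of every \emph{set} of outcomes up to constant factors, whereas we find the exact optimum for single outcomes. Barrett and Massar~\cite{BM04} give the classical form of Kitaev's bound for strings.

H\"anggi and Wullschleger~\cite{HW11} characterized classical coin-flipping with aborts. Applied to two faces of a three-sided die, their bound gives $1-1/\sqrt6\approx0.592$, which already exceeds $1/\sqrt3$. Proposition~\ref{prop:twoD} raises this to the true value $2/3$, using potential functions of the same kind as theirs.

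The certificates of Section~\ref{sect:form} are a classical counterpart of Kitaev's dual solutions and point games~\cite{Moc07,NST15}. They are bi-martingales in the sense of Aumann and Hart~\cite{AH86}, who showed that unbounded conversations, built from repeating cycles, can achieve more than bounded ones (see also~\cite{AH03}). Alternating convex hulls have also been used to study secure computation~\cite{BKMN22}. Our search for Protocol~\ref{prot:euclid} was guided by an analogy with sums of projections~\cite{KRS02}, although the proofs do not use that theory.

\paragraph{Paper organization.}
Section~\ref{sect:form} describes cheating probabilities in terms of protocol trees. Section~\ref{sect:protocol} analyzes Protocols~\ref{prot:euclid} and~\ref{prot:main} and extends them to loaded dice. Section~\ref{sect:fast} proves the upper bound in Theorem~\ref{thm:rounds}. Section~\ref{sect:lower} proves the lower bounds and completes both theorems.

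\section{Cheating strategy formulations}\label{sect:form}

We write $\one_T$ for the indicator vector of a set $T$, $\one$ for the all-ones vector, and $|a|:=\sum_da_d$ for a nonnegative vector $a$.

\subsection{Protocol trees}

A classical protocol is a rooted tree, possibly of infinite depth. Each internal node belongs to one party and has finitely many children, each with a positive probability. The owner, if honest, samples a child and announces it. Each leaf carries an outcome. We allow arbitrary real probabilities, and the worst-case number of messages is the depth of the tree.

This standard form loses no generality (see, e.g.,~\cite{HW11}). An honest party can resample its private state from the transcript before each message. Given a full transcript, the two honest outputs are independent and equal, so the transcript determines them. Aborting on a message of honest probability zero can only lower the cheating probabilities.

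For each node, let $a^*,b^*\in[0,1]^D$ list Alice's and Bob's cheating probabilities in the subtree below it. At a leaf with outcome $d$ we have $a^*=b^*=\one_{\{d\}}$. At a node of Alice whose children have probabilities $q_i$ and vectors $(a^{*i},b^{*i})$,
\begin{equation}\label{eq:rec}
a^*=\max_i a^{*i}\ \text{ (entrywise)}\qquad\text{and}\qquad b^*=\sum_iq_i\,b^{*i}.
\end{equation}
At a node of Bob the roles are exchanged. It follows that $a^*_db^*_d$ is a nonnegative supermartingale along an honest run. Hence the honest probability $p_d$ of outcome $d$ satisfies
\begin{equation}\label{eq:kitaev}
p_d\le P^*_{A,d}\,P^*_{B,d}.
\end{equation}
This is Kitaev's classical bound~\cite{Kit03,BM04}, and the argument applies to trees of any depth.

\subsection{Certificates}

A \emph{certificate} labels each node with a pair $(a,b)$ of nonnegative vectors in $\R^D$, subject to three rules.
\begin{itemize}[noitemsep]
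\item At a node of Alice, every child has the same $a$ as the node, and $b$ is the honest average of the children's $b$.
\item At a node of Bob, every child has the same $b$ as the node, and $a$ is the honest average of the children's $a$.
\item At a leaf with outcome $d$, we have $a_d\ge1$ and $b_d\ge1$.
\end{itemize}
Thus Alice's messages split $b$ into a convex combination, and Bob's messages split $a$.

\begin{lemma}\label{lem:cert}
If the root has label $(a,b)$, then $P^*_{A,d}\le a_d$ and $P^*_{B,d}\le b_d$ for all $d$. If moreover $\inner ab=1$ and an honest run ends with probability one, then $p_d=a_db_d$ for all $d$.
\end{lemma}

\begin{proof}
Suppose Bob is honest. Follow the entry $a_d$ of the current label, freezing it at a leaf and setting it to $0$ after an abort. No allowed message of Alice changes it, and Bob's messages preserve its expectation. So it is a nonnegative supermartingale, whatever Alice does. It is at least $1$ when Bob outputs $d$. Hence, for every $n$, the probability that he outputs $d$ within $n$ messages is at most the root's $a_d$. This gives $P^*_{A,d}\le a_d$, and the bound for cheating Bob is symmetric.

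By~\eqref{eq:kitaev} we get $p_d\le a_db_d$. Under the extra assumptions both sides sum to $1$ over $d$, so equality holds.
\end{proof}

We use two observations repeatedly. First, a certificate on a subset of the outcomes extends to all of $[D]$ by holding the other entries constant.

Second, call a label \emph{final} if, for some set $T$, one of its vectors equals $1$ on $T$ and the other sums to $1$ on $T$. A final label can be completed with one message. For instance, if $b=1$ on $T$, then Bob picks $d\in T$ with probability $a_d$, and at the resulting leaf $a$ is replaced on $T$ by the indicator of $d$.

\section{Finding an optimal protocol}\label{sect:protocol}

\subsection{The Euclidean protocol}

For $s+t=1$, define the label
\[ W(s,t):=\Big(\tfrac12(1,1,1,s,1),\ \tfrac12(1,1,1,1,t)\Big). \]
Its two vectors have inner product $(3+s+t)/4=1$. Exchanging the parties and the outcomes $4$ and $5$ turns $W(s,t)$ into $W(t,s)$.

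\begin{lemma}\label{lem:euclid}
Protocol~\ref{prot:euclid} has a certificate with root label $W(s,t)$, and an honest run ends with probability one. If $s$ is rational with denominator $n$, the protocol uses at most $4n-2$ messages.
\end{lemma}

\begin{proof}
By the symmetry above, assume $t\le s$. If $t=0$, then $\frac12(1,1,1,1,0)$ is the average of $\one_T$ over the pairs $T\subseteq\{1,2,3,4\}$. Alice's message therefore leads to a final label, which Bob's uniform choice completes.

Now let $t>0$, write $(a^0,b^0):=W(s,t)$, and define
\begin{align*}
a^1&:=\tfrac1{1+s}(1,s,s,s,s), & b^1&:=\tfrac1{1+s}(1,s,s,1,t),\\
a^2&:=\tfrac12\big(1,1,1,\tfrac{s-t}s,1\big), & b^2&:=\tfrac12\big(1,1,1,1,\tfrac ts\big).
\end{align*}
Using $s+t=1$, one checks entry by entry that
\begin{align*}
b^0&=\tfrac t2\,\one_{\{2,3\}}+\tfrac{1+s}2\,b^1, &
a^0&=\tfrac t2\,\one_{\{2,3,5\}}+\tfrac{1+s}2\,a^1,\\
b^1&=\tfrac t{1+s}\,\one_{\{1,4\}}+\tfrac{2s}{1+s}\,b^2, &
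a^1&=\tfrac t{1+s}\,\one_{\{1,4\}}+\tfrac{2s}{1+s}\,a^2.
\end{align*}
These are convex combinations, and their weights are the probabilities of stopping and continuing in steps 1--4. So we may label the cycle as follows.
\begin{center}
\begin{tabular}{|c|c|c|l|}\hline
Step & After ``continue'' & After ``stop'' & Entries on the stopping set\\\hline
1 & $(a^0,b^1)$ & $(a^0,\one_{\{2,3\}})$ & $a^0$: $(1/2,1/2)$\\
2 & $(a^1,b^1)$ & $(\one_{\{2,3,5\}},b^1)$ & $b^1$: $(s,s,t)/(1+s)$\\
3 & $(a^1,b^2)$ & $(a^1,\one_{\{1,4\}})$ & $a^1$: $(1,s)/(1+s)$\\
4 & $(a^2,b^2)$ & $(\one_{\{1,4\}},b^2)$ & $b^2$: $(1/2,1/2)$\\\hline
\end{tabular}
\end{center}
Each entry of the last column is the probability distribution that the protocol prescribes after that stop. Hence each stopping label is final and is completed by the protocol. Since $(a^2,b^2)=W((s-t)/s,\,t/s)$, the labelling continues through the next cycle in the same way. This gives the certificate.

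It remains to consider termination. Put $(x_0,y_0):=(s,t)$, and obtain $(x_{j+1},y_{j+1})$ from $(x_j,y_j)$ by subtracting the smaller entry from the larger. After $j$ cycles the parameters are $(x_j,y_j)/(x_j+y_j)$.

If $s$ is rational with denominator $n$, then $n(x_j+y_j)$ is a positive integer that decreases in each cycle. So one entry is zero after at most $n-1$ cycles, and at most $4(n-1)+2$ messages are sent.

Suppose $s$ is irrational. In a cycle with $t\le s$, each honest party continues twice with probability $\frac{1+s}2\cdot\frac{2s}{1+s}=s$. In general this probability is the larger parameter, which is $(x_{j+1}+y_{j+1})/(x_j+y_j)$. An honest run thus completes $j$ cycles with probability $(x_j+y_j)^2$. The sum $x_j+y_j$ drops by $\min\{x_j,y_j\}$ in each cycle, so these minima tend to $0$. Repeated subtraction eventually makes the larger entry less than twice the smaller, so this happens for infinitely many $j$. Hence $x_j+y_j\to0$.
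\end{proof}

\subsection{The die-rolling protocol}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Note that $k\ge4$, and that $k<D$ if $s>0$, so the protocol is well defined. When $s=0$, ignore all mention of $v$ below. Label the root with $\big(\frac mD\one,\frac1m\one\big)$, which has inner product $1$.

\emph{Bob's message.} Replace $a$ by the vector $a'$ that equals $1/2$ on $S$, equals $s/2$ at $v$, and is $0$ elsewhere. Its entries sum to $(k+s)/2=m$. By symmetry its average is $\frac mD\one$, as required.

\emph{Alice's message.} Replace $b$ by a vector $b'$ that still equals $1/m$ outside $S\cup\{v\}$. If she announces a pair $T$, let $b'=1$ on $T$. If she announces a sequence, let $b'=\frac12(1,1,1,1,1-s)$ on $(d_1,d_2,d_3,v,d_4)$. In both cases let $b'=0$ on the rest of $S\cup\{v\}$.

The average of $b'_v$ is $\frac2m\cdot\frac12=\frac1m$. The entries of $b'$ on $S$ sum to $2$ in the first case and to $2-s/2$ in the second. Their average sum is therefore
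\[ 2-\frac2m\cdot\frac s2=\frac km. \]
By symmetry each entry on $S$ has average $1/m$, as required.

After a pair, the label $(a',b')$ is final. After a sequence, its restriction to $(d_1,d_2,d_3,v,d_4)$ is $W(s,1-s)$, and Lemma~\ref{lem:euclid} completes the certificate and gives termination. Lemma~\ref{lem:cert} now yields $p_d=1/D$, $P^*_{A,d}\le m/D$ and $P^*_{B,d}\le1/m$. By~\eqref{eq:kitaev}, both inequalities are equalities. In the rational case at most $2+(4n-2)$ messages are sent.
\end{proof}

For $m=\sqrt D$, the two parameters of Protocol~\ref{prot:euclid} stay away from zero. This keeps the protocol short on average.

\begin{lemma}\label{lem:expected}
For $D\ge4$ and $m=\sqrt D$, an honest run of Protocol~\ref{prot:main} uses fewer than $23$ messages in expectation.
\end{lemma}

\begin{proof}
If $D$ is a square, three messages are sent. Otherwise $\theta:=2\sqrt D$ is irrational and exceeds $4$. The sequence in the proof of Lemma~\ref{lem:euclid} starts from $x_0=\theta-k$ and $y_0=k+1-\theta$, and its terms are positive elements of $\Z[\theta]$. Let a bar denote the conjugation $\theta\mapsto-\theta$. The relations
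\[ \bar x_j<0<\bar y_j\qquad\text{and}\qquad x_j\bar y_j-\bar x_jy_j=2\theta \]
hold for $j=0$, and are preserved when one entry is subtracted from the other. The numbers $-x_j\bar x_j$ and $y_j\bar y_j$ are positive integers, so $-\bar x_j\ge1/x_j$ and $\bar y_j\ge1/y_j$. Therefore
\[ 2\theta\ \ge\ \frac{x_j}{y_j}+\frac{y_j}{x_j}\ =\ \frac1{s_jt_j}-2, \]
where $(s_j,t_j)$ are the parameters after $j$ cycles. The next cycle stops with probability
\[ 1-\max\{s_j,t_j\}^2\ \ge\ 2s_jt_j\ \ge\ \frac1{\theta+1}. \]
So Protocol~\ref{prot:euclid} starts at most $\theta+1$ cycles in expectation. It is invoked with probability $4/\theta$, each cycle has at most four messages, and there are three other messages. The expected total is at most $3+16(\theta+1)/\theta<23$.
\end{proof}

\subsection{Loaded dice}

The same method applies to non-uniform outcomes. We need this in the next section.

\begin{prop}\label{prop:loaded}
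Let $a,b\in[0,1/2]^D$ satisfy $\inner ab=1$. Then there is a classical protocol, ending with probability one in an honest run, that has a certificate with root label $(a,b)$. If $a$ and $b$ are rational, the protocol has finite depth.
\end{prop}

\begin{proof}
Alice writes $b$ as a convex combination of vertices of the polytope $\{z\in[0,1/2]^D:\inner az=1\}$, and announces a vertex $b'$ sampled with these weights. Bob then does the same with $a$ and the polytope $\{z\in[0,1/2]^D:\inner z{b'}=1\}$, obtaining $a'$. Each of $a'$ and $b'$ has at most one entry outside $\{0,1/2\}$. Both are rational if $a$ and $b$ are.

Discard the outcomes with $a'_db'_d=0$. The remaining numbers $4a'_db'_d$ sum to $4$. All of them equal $1$, apart from at most two exceptions in $(0,1)$, and the sum rules out exactly one exception. With no exceptions, the label is $W(1,0)$ with its unused fifth outcome removed. With two, one comes from $a'$ and the other from $b'$, and they sum to $1$. The label is then some $W(s,t)$, up to the order of the outcomes. Lemma~\ref{lem:euclid} finishes the protocol in either case.
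\end{proof}

\section{Reducing the worst-case number of messages}\label{sect:fast}

We now prove the upper bound in Theorem~\ref{thm:rounds}. We start from a rational label very close to the optimal one. Each message then moves the label slightly, while raising a bound on its denominators to the power $0.95$. Once the denominators are bounded by a constant, Proposition~\ref{prop:loaded} applies. In this section all implied constants depend only on $D$.

\subsection{Lowering the denominators}

For $z=(z_0,z_1,z_2)\in\R^3$ with $z_0>0$, write $[z]:=(z_1,\dots,z_1,z_2)/z_0\in\R^D$. Define the nondegenerate symmetric form
\[ Q(u,v):=(D-1)u_1v_1+u_2v_2-u_0v_0, \]
so that $\inner{[u]}{[v]}=1$ if and only if $Q(u,v)=0$. Call $u\in\Z^3$ \emph{$N$-generic} if $u_0>0$, $\|u\|\le N$, and $Q(u,z)\ne0$ for every nonzero $z\in\Z^3$ with $\|z\|\le N^{0.1}$. Here $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:descent}
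There is an $N_0$, depending only on $D$, such that the following holds for $N\ge N_0$. Let $u$ be $N$-generic, and let $v\in\R^3$ satisfy $v_0>0$, $[v]\in[0,1]^D$ and $Q(u,v)=0$. Then $[v]$ is a convex combination of $[w^+]$ and $[w^-]$, where $w^+$ and $w^-$ are $N^{0.95}$-generic and
\[ Q(u,w^\pm)=0,\qquad\|[w^\pm]-[v]\|_\infty\le N^{-0.01}. \]
\end{lemma}

\begin{proof}
We use two standard facts about lattices. The integer vectors orthogonal to a nonzero $n\in\Z^3$ form a rank-two lattice of covolume at most $\|n\|$. Every rank-two lattice has a basis $e,f$ with $\|e\|\le\|f\|$ and with $\|e\|\|f\|$ at most twice the covolume.

Let $\Pi:=\{z\in\R^3:Q(u,z)=0\}$, and take such a basis of $\Pi\cap\Z^3$. Then $\|e\|\|f\|\le2DN$, while $\|e\|>N^{0.1}$ by genericity. Hence
\[ \|e\|=O(N^{0.5})\qquad\text{and}\qquad\|f\|=O(N^{0.9}). \]
Also, no nonzero $z\in\Z^3$ with $\|z\|\le N^{0.1}$ is parallel to $u$. Such a $z$ would define the same plane and give $N^{0.2}<\|e\|\|f\|\le2DN^{0.1}$, which fails for large $N$.

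Scale $v$ so that $v_0=1$. The vectors of $\Pi$ with zeroth entry $0$ form a line; let $h$ be a unit vector on it. Put $M:=N^{0.95}$ and $\delta:=N^{-0.01}$, fix a sign, and let
\[ p:=\tfrac M3\big(v\pm\tfrac\delta2h\big)\in\Pi. \]
Round the coordinates of $p$ in the basis $e,f$ to integers, and add $f$ if the second coordinate becomes $0$. This gives a lattice point $g$, independent of $e$, within $O(N^{0.9})$ of $p$. Consider the candidates $g+je$ for integers $0\le j\le N^{0.4}$. All of them lie within $O(N^{0.9})$ of $p$, and any two of them span $\Pi$.

A nonzero $z\in\Z^3$ with $\|z\|\le M^{0.1}$ is $Q$-orthogonal to at most one candidate. Otherwise it would be $Q$-orthogonal to $\Pi$, and hence parallel to $u$. There are only $O(M^{0.3})=O(N^{0.285})$ such $z$. So for large $N$, some candidate $w^\pm$ is $Q$-orthogonal to none of them. It also satisfies
\[ w^\pm_0=\tfrac M3+O(N^{0.9})>0,\qquad\|w^\pm\|\le\tfrac M3\big(\sqrt3+\tfrac12\big)+O(N^{0.9})\le M, \]
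so it is $M$-generic.

Finally, $w^\pm/w^\pm_0-v$ lies in $\Pi$ and has zeroth entry $0$. It therefore equals $\lambda^\pm h$, where $\lambda^\pm=\pm\delta/2+O(N^{-0.05})$. For large $N$ we have $-\delta\le\lambda^-<0<\lambda^+\le\delta$, which gives the remaining claims.
\end{proof}

\subsection{Building the protocol}

Let $x:=1/\sqrt D$ and $\gamma:=\min\{x,\,1/2-x\}$, which is positive because $D\ge5$. Enlarge $N_0\ge3$ so that
\begin{equation}\label{eq:drift}
\sum_{i\ge0}N_0^{-0.01/0.95^i}<\gamma/2.
\end{equation}
This is possible because $0.95^{-i}\ge1+0.05\,i$. Since $r(\eps)$ is nonincreasing, it suffices to treat small $\eps$. Put $N:=\eps^{-2}\ge N_0$.

\paragraph{The root.}
Let $u_0:=\lfloor N/2\rfloor$ and $L:=\lceil N^{0.4}\rceil$. Let $(u_1,u_2)$ range over an $L\times L$ grid of integer points within $O(L)$ of $(xu_0,xu_0)$. For each nonzero $z$, the equation $Q(u,z)=0$ holds at no more than $L$ grid points. The vectors with $\|z\|\le N^{0.1}$ thus exclude $O(N^{0.3}L)$ points, which is fewer than $L^2$. So some choice of $u$ is $N$-generic.

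Label the root with $a:=[u]$ and $b:=\one/|a|$. Then $\inner ab=1$, and all entries equal $x+O(N^{-0.6})$. For small $\eps$ they are within $\min\{\eps,\gamma/2\}$ of $x$.

\paragraph{The descent.}
Let $N_j:=N^{0.95^j}$. After $j$ messages, one vector of the label comes from an $N_j$-generic integer vector. As long as $N_j\ge N_0$, the next message splits the \emph{other} vector by Lemma~\ref{lem:descent}. Thus Alice splits $b$, then Bob splits $a$, and so on, and the inner product remains $1$. By~\eqref{eq:drift}, no entry moves by more than $\gamma/2$ in total. All labels therefore have their vectors in $[0,1/2]^D$.

Stop at the first $J$ with $N_J<N_0$. Since $\ln N_{J-1}\ge1$ and $\ln(1/0.95)>1/20$, we have $1\le J\le1+20\ln\ln N$. Both vectors of the label now come from integer vectors of norm at most $N_{J-1}<N_0^2$. These labels form a finite set that does not depend on $\eps$. Proposition~\ref{prop:loaded} thus completes the protocol and its certificate with $O(1)$ further messages.

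\paragraph{Completeness.}
The honest outcome so far is not exactly uniform. To correct this, Alice begins by announcing a uniformly random shift, which is added to the outcome modulo $D$. The honest outcome is then uniform. For every shift, Lemma~\ref{lem:cert} bounds each cheating probability by $x+\eps$. The number of messages is at most $20\ln\ln(1/\eps)+O(1)$, as claimed.

\section{Lower bounds for classical protocols}\label{sect:lower}

In this section $(a,b)$ denotes the true cheating vectors $(a^*,b^*)$ of a node, which obey~\eqref{eq:rec}.

\subsection{Dice with few sides}

\begin{proof}[Proof of Proposition~\ref{prop:twoD}]
Suppose that a bounded nonnegative function $g$ on the nodes vanishes at the leaves, and that at each internal node it is at most the honest average over the children. Then $g$ is identically zero. Indeed, every node has positive honest probability, so an honest run from any node reaches a leaf with probability one. We apply this twice, writing $y^+:=\max\{y,0\}$.

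First fix $d$ and take
\[ g:=(1-a_d)\Big(1-\sum_{e\ne d}b_e\Big)^+. \]
This vanishes at the leaves. Each factor is a convex, nonincreasing function of its vector. By~\eqref{eq:rec}, passing to a child can only lower one vector, while the other is preserved on average. So $g=0$. In particular, at every node,
\begin{equation}\label{eq:force}
b_d=1\ \text{ and }\ |b|<2\quad\Longrightarrow\quad a_d=1,
\end{equation}
and the same holds with $a$ and $b$ exchanged.

Next take $g:=(2-|a|)^+(2-|b|)^+$ if no entry of $a$ or $b$ equals $1$, and $g:=0$ otherwise. This too vanishes at the leaves. Consider a node with $g>0$, which by symmetry we may assume is Alice's. Each child $(a^i,b^i)$ has $a^i\le a$, so no entry of $a^i$ equals $1$. If an entry of $b^i$ equals $1$, then $|b^i|\ge2$ by~\eqref{eq:force}. In all cases, the value of $g$ at the child is
\[ (2-|a^i|)(2-|b^i|)^+\ \ge\ (2-|a|)(2-|b^i|). \]
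The honest average of the right side is the value of $g$ at the parent. So again $g=0$.

At the root, therefore, either some cheating probability equals $1$, or $|a|\ge2$, or $|b|\ge2$. Each alternative gives $\max\{P_A^*,P_B^*\}\ge2/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from~\eqref{eq:kitaev} and Proposition~\ref{prop:twoD}. For $D\in\{2,3\}$ it is attained by Sikora's classical protocol with $m=2$. For $D\ge4$ we have $2\le\sqrt D\le D/2$, so Proposition~\ref{prop:main} and Lemma~\ref{lem:expected} apply with $m=\sqrt D$.
\end{proof}

\subsection{Protocols with few messages}

We show that no protocol of bounded depth beats~\eqref{eq:m} for all rational $m$ of bounded denominator.

\begin{lemma}\label{lem:height}
For every classical protocol with at most $r$ messages, there is a rational $m>0$ with denominator at most $D^{2D^r}$ such that $P_A^*\ge m/D$ and $P_B^*\ge1/m$.
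\end{lemma}

\begin{proof}
The \emph{height} of a rational vector is the least common denominator of its entries. Let $H_0:=1$ and $H_{j+1}:=(DH_j)^D$, so that $\log_DH_r=D+\dots+D^r\le2D^r$. We claim that a node whose subtree has depth at most $j$ admits finite sets $\mathcal A,\mathcal B\subset[0,1]^D$ of rational vectors of height at most $H_j$ with
\[ a\in\operatorname{conv}\mathcal A,\qquad b\in\operatorname{conv}\mathcal B,\qquad\inner\alpha\beta\ge1\ \text{ for all }\alpha\in\mathcal A,\ \beta\in\mathcal B. \]

At a leaf with outcome $d$, take $\mathcal A=\mathcal B=\{\one_{\{d\}}\}$. For the inductive step, consider a node of Alice whose children have sets $\mathcal A_i,\mathcal B_i$ of height at most $H_j$. The case of Bob is symmetric. Put $\mathcal B:=\bigcup_i\mathcal B_i$, so that $b\in\operatorname{conv}\mathcal B$ by~\eqref{eq:rec}. Since $a\ge a^i\in\operatorname{conv}\mathcal A_i$ for each $i$, the vector $a$ lies in the polytope
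\[ \{\alpha\in[0,1]^D:\inner\alpha\beta\ge1\text{ for all }\beta\in\mathcal B\}. \]
Let $\mathcal A$ be its set of vertices. After clearing denominators, each vertex solves $D$ independent linear equations with integer coefficients of size at most $H_j$. By Cramer's rule its height is at most $D!\,H_j^D\le H_{j+1}$. This proves the claim.

At the root, choose $\alpha\in\mathcal A$ minimizing $|\alpha|$ and set $m:=|\alpha|$. Then $DP_A^*\ge|a|\ge m$ and $mP_B^*\ge\inner\alpha b\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
The upper bound was proved in Section~\ref{sect:fast}. For the lower bound, take a protocol with at most $r\ge1$ messages and let $P:=\max\{P_A^*,P_B^*\}\le1/\sqrt D+\eps$. Take $m$ from Lemma~\ref{lem:height} and put $H:=D^{2D^r}$.

Since $D$ is not a square, $|m^2-D|\ge1/H^2$. Using $P\ge m/D$ if $m^2>D$, and $P\ge1/m$ if $m^2<D$, we obtain
\[ P^2-\frac1D\ \ge\ \frac1{D^2H^2}. \]
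Dividing by $P+1/\sqrt D\le2$ gives
\[ \eps\ \ge\ P-\frac1{\sqrt D}\ \ge\ \frac1{2D^2H^2}\ \ge\ D^{-5D^r}. \]
Taking logarithms twice yields the stated bound on $r$.
\end{proof}

\begin{thebibliography}{BKMN22}
\bibitem[AH86]{AH86} R.~J. Aumann and S.~Hart. Bi-convexity and bi-martingales. \emph{Israel J. Math.} 54:159--180, 1986.
\bibitem[AH03]{AH03} R.~J. Aumann and S.~Hart. Long cheap talk. \emph{Econometrica} 71:1619--1660, 2003.
\bibitem[ARV21]{ARV21} A.~S. Arora, J.~Roland and C.~Vlachou. Analytic quantum weak coin flipping protocols with arbitrarily small bias. \emph{SODA}, 2021.
\bibitem[ARW19]{ARW19} A.~S. Arora, J.~Roland and S.~Weis. Quantum weak coin flipping. \emph{STOC}, 2019.
\bibitem[AS10]{AS10} N.~Aharon and J.~Silman. Quantum dice rolling: a multi-outcome generalization of quantum coin flipping. \emph{New J. Phys.} 12:033027, 2010.
\bibitem[BKMN22]{BKMN22} S.~Basu, H.~A. Khorasgani, H.~K. Maji and H.~H. Nguyen. Geometry of secure two-party computation. \emph{FOCS}, 2022.
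\bibitem[BM04]{BM04} J.~Barrett and S.~Massar. Security of quantum bit-string generation. arXiv:quant-ph/0408120, 2004.
\bibitem[CK09]{CK09} A.~Chailloux and I.~Kerenidis. Optimal quantum strong coin flipping. \emph{FOCS}, 2009.
\bibitem[GGL98]{GGL98} O.~Goldreich, S.~Goldwasser and N.~Linial. Fault-tolerant computation in the full information model. \emph{SIAM J. Comput.} 27:506--544, 1998.
\bibitem[HW11]{HW11} E.~H\"anggi and J.~Wullschleger. Tight bounds for classical and quantum coin flipping. \emph{TCC}, 2011. arXiv:1009.4741.
\bibitem[Kit03]{Kit03} A.~Kitaev. Quantum coin-flipping. Talk at QIP 2003.
\bibitem[KRS02]{KRS02} S.~A. Kruglyak, V.~I. Rabanovich and Yu.~S. Samoilenko. On sums of projections. \emph{Funct. Anal. Appl.} 36:182--195, 2002.
\bibitem[Mil20]{Mil20} C.~A. Miller. The impossibility of efficient quantum weak coin flipping. \emph{STOC}, 2020.
\bibitem[Moc07]{Moc07} C.~Mochon. Quantum weak coin flipping with arbitrarily small bias. arXiv:0711.4114, 2007.
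\bibitem[NST15]{NST15} A.~Nayak, J.~Sikora and L.~Tun\c{c}el. Quantum and classical coin-flipping protocols based on bit-commitment and their point games. arXiv:1504.04217, 2015.
\bibitem[Sik17]{Sik17} J.~Sikora. Simple, near-optimal quantum protocols for die-rolling. \emph{Cryptography} 1(2):11, 2017. arXiv:1605.08156.
\bibitem[SV08]{SV08} S.~Sanghvi and S.~Vadhan. The round complexity of two-party random selection. \emph{SIAM J. Comput.} 38:523--550, 2008.
\bibitem[WCF26]{WCF26} Optimal round complexity of quantum weak coin flipping with logarithmic space. arXiv:2612.13231, 2026.
\end{thebibliography}

\end{document}
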